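\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cp}{\overline{\C_+}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\dx}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\jk}{\langle k\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Step-like defocusing NLS: the middle sector]
{The defocusing NLS equation with step-like oscillatory initial data: a short proof of the middle-sector asymptotics}
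\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Fromm, Lenells, and Quirchmayr determined the long-time behavior of solutions of the defocusing nonlinear Schr\"odinger equation that connect a plane wave at $-\infty$ to zero at $+\infty$. Their central result is a two-term expansion, with error $\bigO(t^{-2})$, in the sector between these two states. We give a short, self-contained proof under weaker assumptions. Instead of approximating the reflection coefficient by analytic functions, we extend the Jost solutions by an explicit reflection formula that keeps the symmetry on the branch cut exact. The local parametrices can then be added with a partition of unity, and one Neumann series solves the Riemann--Hilbert problem. No contour is deformed, and the scattering data are not expanded at the branch points or at infinity.
\end{abstract}

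\maketitle

\section{Introduction}
\noindent
Let $\alpha>0$ and $\beta\in\R$. This paper concerns the defocusing nonlinear Schr\"odinger (NLS) equation with step-like data,
\begin{equation}\label{nls}
iu_t+u_{xx}-2|u|^2u=0,\qquad
u(x,0)=u_0(x)\sim\begin{cases}\alpha\e^{2i\beta x},&x\to-\infty,\\0,&x\to+\infty.\end{cases}
\end{equation}
Fromm, Lenells, and Quirchmayr \cite{FLQ} constructed a solution from a Riemann--Hilbert (RH) problem and found three regimes as $t\to\infty$. The solution is close to a plane wave for $x/t<4\beta-2\alpha$, it decays for $x/t>4\beta+4\alpha$, and it forms a rarefaction wave in the middle sector between these lines. The outer sectors are treated in \cite{FLQ} by reference to earlier analyses. The bulk of that paper is devoted to the middle sector, where \cite[Theorem 2.3]{FLQ} gives the terms of order $1$ and $t^{-1}$ with a uniform error $\bigO(t^{-2})$. This is the theorem we reprove.

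There are two statements, both in Section \ref{mainsec}.
\begin{enumerate}[-]
\item Theorem \ref{thm_direct} lists the few facts about the direct problem that are needed.
\item Theorem \ref{thm_M} solves the RH problem for large $t$ in the middle sector and gives the expansion. It assumes a Lipschitz datum with seven moments, where \cite{FLQ} assumes three bounded derivatives and eight moments.
\end{enumerate}
The proofs use no result of \cite{FLQ}. The outer sectors, and the fact that the RH problem produces a solution of \eqref{nls}, are separate theorems of \cite{FLQ} and are not revisited.

\subsection{Relation to earlier work}
Rarefaction waves generated by pure steps were analyzed for NLS by Jenkins \cite{J} and by Wang and Yan \cite{WY}; see \cite{AELT} for KdV rarefaction waves. For a pure step the reflection coefficient $r$ is explicit and analytic. For general data it is neither, and it has square root singularities at the ends $E_1,E_2$ of a branch cut. The proof in \cite{FLQ} follows Deift and Zhou \cite{DZ} and builds on \cite{F}. It requires
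\begin{enumerate}[(1)]
\item high-order expansions of $r$ at the branch points, identities among their coefficients, and expansions of the eigenfunctions at infinity;
\item $t$-dependent analytic approximations of $r$ and of $r_2=\bar r/(1-|r|^2)$, the latter arranged so that $rr_2+\overline{rr_2}+1$ is small on the cut near $E_1$;
\item endpoint expansions of Cauchy integrals, and modified scattering data for the Airy parametrix;
\item a small-norm RH problem on a self-intersecting contour.
\end{enumerate}
The same scheme is followed for mKdV in \cite{XZ} and for the transition regions of \eqref{nls} in \cite{FWZ}. We know of no other proof of the middle-sector theorem.

Our proof has none of these four steps. Near $E_1$, a multiple of the left Jost solution is a smooth function of $X=\sqrt{(k-E_1)(k-E_2)}$, and its symmetry on the cut is a real-linear condition on the line $\re X=0$. A reflection formula with real coefficients, acting along vertical lines, preserves such a condition. The identity in (2) then holds exactly, and (1) is not needed. Every local parametrix now has the exact jump. Since the jump condition is real-linear as well, the parametrices can be added with a partition of unity, and all errors are estimated pointwise.

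The functions $g$ and $\cD$, the outer model $N$, and the factorization $f=\Lambda f^b$ in Section \ref{directsec} are taken from \cite{FLQ}; compare also \cite{J}. The Airy model is classical \cite{DKMVZ}. The use of $\db$-extensions in place of analytic approximations is due to McLaughlin and Miller \cite{MM06,MM08}; see \cite{DMM} for NLS, and \cite{BY,T} for endpoints with nonanalytic weights. Cutoff functions are used in a matrix $\db$-problem in \cite{Hed}. The reflection formula is of Hestenes type \cite{Hes}. The analytic matrix $T$ in Section \ref{finalsec} is the transfer matrix that underlies \cite{BM}.

\subsection{Organization of the paper}
After the statements in Section \ref{mainsec}, Section \ref{directsec} deals with the direct problem and Section \ref{middlesec} with the asymptotics.

\subsection{Notation}
We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, $\C_+$ for the open upper half-plane, and $\jk=1+|k|$. The relation $A\asymp B$ means that $A/B$ lies between two positive constants. Functions are considered on $\Cp$, so that their values on $\R$ are limits from above. For real $s$, powers of $k-s$ are defined by $\arg(k-s)\in[0,\pi]$. For $p\ne0$ we set
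\[
p^{\sigma_2}=\tfrac12(p+p^{-1})I+\tfrac12(p-p^{-1})\sigma_2 .
\]
For a vector $y\in\C^2$ and a matrix $Z\in\C^{2\times2}$, put
\[
y^*=\sigma_1\bar y,\qquad Z^*=\sigma_1\bar Z\sigma_1 .
\]
Then $\det(y^*,\tilde y^*)=-\overline{\det(y,\tilde y)}$. We call $Z$ \emph{$*$-real} if $Z^*=Z$, that is, if $Z=(y^*,y)$ for some $y$. Products, inverses, and real linear combinations of $*$-real matrices are $*$-real. Examples are $p^{\sigma_3}$ with $|p|=1$ and $p^{\sigma_2}$ with $p>0$.

\section{Main results}\label{mainsec}
\noindent
Throughout the paper we assume that
\begin{equation}\label{hyp}
u_0\text{ is Lipschitz on }\R,\qquad
\int_{-\infty}^0\langle x\rangle^7|u_0-\alpha\e^{2i\beta x}|\,\dx x+\int_0^\infty\langle x\rangle^7|u_0|\,\dx x<\infty .
\end{equation}

\subsection{Eigenfunctions and reflection coefficient}
Let $E_1=-\beta-\alpha$, $E_2=-\beta+\alpha$, and
\[
X=\sqrt{(k-E_1)(k-E_2)},\qquad \Delta=\Big(\frac{k-E_2}{k-E_1}\Big)^{1/4},\qquad
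f^b=\frac12\begin{pmatrix}\Delta+\Delta^{-1}\\-i(\Delta-\Delta^{-1})\end{pmatrix}.
\]
The spectral problem attached to $u_0$ is
\begin{equation}\label{lax}
y_x+ik\sigma_3y=\mathsf U[u_0]y,\qquad \mathsf U[q]\coloneqq\begin{pmatrix}0&q\\\bar q&0\end{pmatrix}.
\end{equation}
Put $q=u_0\e^{-2i\beta x}-\alpha$ and $B=iXI-i(k+\beta)\sigma_3+\alpha\sigma_1$, so that $Bf^b=0$. The Jost solutions of \eqref{lax} are $\e^{-iXx}\e^{i\beta x\sigma_3}\mu(x)$ and $\e^{ikx}\nu(x)$, where
\begin{align}
\mu(x)&=f^b+\int_{-\infty}^x\e^{(x-x')B}\,\mathsf U[q(x')]\,\mu(x')\,\dx x',\label{mu}\\
\nu(x)&=\begin{pmatrix}0\\1\end{pmatrix}-\int_x^\infty\begin{pmatrix}\e^{2ik(x'-x)}&0\\0&1\end{pmatrix}\mathsf U[u_0(x')]\,\nu(x')\,\dx x'.\label{nu}
\end{align}
Only their values $f(k)=\mu(0)$ and $\psi(k)=\nu(0)$ will be used. We set
\[
a=\det(f,\psi),\qquad\text{and}\qquad r=\det(f,\psi^*)/a\quad\text{on }\R .
\]

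\subsection{The direct problem}
Near $(-\infty,E_1]$ we use $X$ as the variable. Thus $k=-\beta-\sqrt{\alpha^2+X^2}$, with the principal root, and $X$ ranges over the half-strip
\[
\Sigma=\{\re X\le0,\ 0\le\im X\le\alpha/2\}.
\]
The real side of $\Sigma$ corresponds to $k\le E_1$, and its imaginary side lies on the cut $[E_1,E_2]$.

\begin{theorem}[The direct problem]\label{thm_direct}
Suppose \eqref{hyp} holds.
\begin{enumerate}[\upshape(a)]
\item The functions $f$ and $\psi$ are analytic in $\C_+$, and $f$ is $\mathcal C^1$ on $\Cp\setminus\{E_1,E_2\}$. The derivatives of order at most six of $\psi$ on $\Cp$, and of $F\coloneqq\e^{i\pi/4}f/\Delta$ as a function of $X\in\Sigma$, are bounded and continuous.
\item We have $\det(\psi^*,\psi)=1$ on $\R$, $\det(f,f^*)=1$ on $\R\setminus[E_1,E_2]$, and $f^*=f$ on $(E_1,E_2)$.
\item On some strip $\Pi=\{0\le\im k\le\eps_0\}$ the function $a$ has no zeros, and $\Phi\coloneqq(f/a,\psi)$ is bounded and continuous, also at $E_1$ and $E_2$. The quotient $a/\Delta$ has a nonzero limit at $E_1$. Moreover,
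\begin{equation}\label{Phi}
\Phi=(\psi^*,\psi)\begin{pmatrix}1&0\\-r&1\end{pmatrix}\quad\text{on }\R,
\end{equation}
with $1-|r|^2=|a|^{-2}$ on $\R\setminus[E_1,E_2]$ and $r=-\bar a/a$ on $(E_1,E_2)$.
\item $r(k)=\bigO(|k|^{-3/4})$ as $k\to\pm\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
This is done in Section \ref{directsec}.
\end{proof}

\subsection{Long-time asymptotics}
Let $\theta=kx+2k^2t$. The RH problem asks for a $2\times2$ matrix function $m(x,t,\cdot)$ such that
\begin{itemize}
\item $m$ is analytic and bounded in $\C\setminus\R$;
\item $m$ extends continuously to $\R$ from above and from below, and
\begin{equation}\label{RH}
m_+=m_-v,\qquad v=\begin{pmatrix}1-|r|^2&\bar r\e^{-2i\theta}\\-r\e^{2i\theta}&1\end{pmatrix};
\end{equation}
\item $m\to I$ as $k\to\pm i\infty$.
\end{itemize}
Since $\det v=1$, the theorems of Morera and Liouville show that there is at most one solution.

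Fix a small $\delta>0$ and let $\xi=x/t$ range over $I_{\mathcal M}=[4\beta-2\alpha+\delta,\,4\beta+4\alpha-\delta]$. Define
\[
k_0=\frac{\alpha+\beta-\xi}3,\qquad \ell=k_0-E_1,\qquad \cX=\sqrt{(k-E_1)(k-k_0)},\qquad
g_\infty=\frac{\xi^2-4E_1\xi-8E_1^2}{12}.
\]
Then $E_1+\delta/3\le k_0\le E_2-\delta/3$. Fix a continuous branch of $\log r$ on $[E_1,E_2]$. In terms of the real-valued function
\[
\varphi=\frac{\log(1-|r|^2)}{\cX}\ \text{ on }(-\infty,E_1),\qquad \varphi=\frac{\log r}{\cX}\ \text{ on }(E_1,k_0),
\]
we set
\begin{align}
\cD_\infty&=\exp\Big(-\frac1{2\pi i}\int_{-\infty}^{k_0}\varphi(s)\,\dx s\Big),\notag\\
C_{k_0}&=\frac{i\sqrt\ell}{2\pi}\bigg(\int_{-\infty}^{E_1}\frac{\varphi(s)}{s-k_0}\,\dx s+\int_{E_1}^{k_0}\frac{\log r(s)-\log r(k_0)}{s-k_0}\,\frac{\dx s}{\cX(s)}\bigg).\label{Ck0}
\end{align}

\begin{theorem}[Asymptotics in the middle sector]\label{thm_M}
Suppose \eqref{hyp} holds. There is a $t_0$ such that, for $t\ge t_0$ and $\xi\in I_{\mathcal M}$, the RH problem has a solution and the limit $u(x,t)=2i\lim_{k\to i\infty}k\,m_{12}(x,t,k)$ exists. As $t\to\infty$,
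\begin{equation}\label{main}
u(x,t)=-\cD_\infty^{-2}\,\e^{2itg_\infty}\bigg[\frac{4(\alpha+\beta)-\xi}6+\frac{12C_{k_0}^2-24\,\ell^{-1/2}C_{k_0}+7\ell^{-1}}{144\,it}\bigg]+\bigO(t^{-2})
\end{equation}
uniformly for $\xi\in I_{\mathcal M}$.
\end{theorem}
\begin{proof}
This is done in Section \ref{middlesec}.
\end{proof}

\begin{remark*}[Comparison]
Theorem \ref{thm_M} contains \cite[Theorem 2.3]{FLQ}, whose assumptions imply \eqref{hyp}. In the notation of that paper, $f=[\phi_1(0,k)]_1$ and $\psi=[\phi_2(0,k)]_2$. Our $r$ equals $\bar b/a$ off the cut and $-\bar a/a$ on it, as it does there. The solution $u$ is defined there by the same limit, from a solution of \eqref{RH} with $m=I+\bigO(k^{-1})$; by uniqueness this is our $m$. Finally, the expression for $C_{k_0}$ in \cite{FLQ} differs from \eqref{Ck0} by $\frac{\sqrt\ell}{2\pi}\log r(k_0)$ times
\[
\frac2\ell+\int_{E_1}^{k_0}\frac{(s-E_1)^{-1/2}-\ell^{-1/2}}{(s-k_0)\sqrt{k_0-s}}\,\dx s
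=\frac2\ell-\frac2\ell\int_0^{\pi/2}\frac{\dx\tau}{1+\cos\tau}=0,
\]
where we substituted $s=E_1+\ell\cos^2\tau$.
\end{remark*}

\section{Proof of Theorem \ref{thm_direct}}\label{directsec}

\subsection{Proof of (a)}
Since $B^2=2iXB$, we have
\begin{equation}\label{expB}
\e^{sB}=I+B\int_0^s\e^{2iXs'}\,\dx s'=I+\frac{B}{2iX}\big(\e^{2iXs}-1\big).
\end{equation}
Let $s\ge0$. Using the first form for $|X|\le1$ and the second for $|X|\ge1$, we obtain $|\e^{sB}|\le C\langle s\rangle$ on $\Cp$ and $|\partial_X^j\e^{sB}|\le C\langle s\rangle^{j+1}$ on $\Sigma$, $j\le6$. Likewise $|\partial_k\e^{sB}|\le C\langle s\rangle^2$ on compact subsets of $\Cp\setminus\{E_1,E_2\}$.

For $x'\le x\le0$, the kernel of \eqref{mu} and these derivatives of it are therefore bounded by $C\langle x'\rangle^7|q(x')|$, which has a finite integral $M$. Solve \eqref{mu} by iteration, with $I$ in place of $f^b$. The $n$th term and its derivatives are at most $n^6M^n/n!$. Hence $f=\Lambda f^b$, where $\Lambda$ is bounded and continuous on $\Cp$, analytic in $\C_+$, $\mathcal C^1$ away from $E_1$ and $E_2$, and has six bounded continuous derivatives on $\Sigma$. The claim for $F$ follows because
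\[
f^b/\Delta=\tfrac12\big(1+\lambda,\,-i(1-\lambda)\big)^{\mathsf T},\qquad \lambda\coloneqq\Delta^{-2}=X/(k-E_2),
\]
and $\lambda$ is analytic on $\Sigma$ and bounded with all its derivatives. The same iteration applied to \eqref{nu} gives the claim for $\psi$.

\subsection{Proof of (b)}
Every solution of \eqref{lax} obeys
\begin{equation}\label{flux}
\partial_x\big(|y_1|^2-|y_2|^2\big)=2\im k\,\big(|y_1|^2+|y_2|^2\big).
\end{equation}
As $\det(y,y^*)=|y_1|^2-|y_2|^2$, the two determinants are found by letting $x\to\pm\infty$. On $(E_1,E_2)$ the number $iX$ is real and $\arg\Delta=\pi/4$. There the kernel of \eqref{mu} is $*$-real and $(f^b)^*=f^b$, so $f^*=f$.

\subsection{Proof of (c)}
The vector $f$ is the value of a nontrivial solution of \eqref{lax}, so $f\ne0$. The vectors $f^b/\Delta$ and $\Delta f^b$ have nonzero limits in $\ker B$ at $E_1$ and $E_2$, respectively. For the same reason, then, $f/\Delta$ and $\Delta f$ have nonzero limits at these points.

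If $\im X>0$, the left Jost solution decays at $-\infty$, and \eqref{flux} gives $|f_1|\ge|f_2|$. For real $X$ this inequality follows from (b). Next, $|\psi_2|^2-|\psi_1|^2=1$ on $\R$, and $\psi,\psi'$ are bounded. So $|\psi_2|-|\psi_1|\ge2c>0$ on a strip $\Pi$, and there
\[
|a|\ge|f_1|\big(|\psi_2|-|\psi_1|\big)\ge c|f|.
\]
This proves the statements about $a$, $a/\Delta$, and the continuity and boundedness of $\Phi$. Expanding in the basis $\psi^*,\psi$ gives $f/a=\psi^*-r\psi$, which is \eqref{Phi}. Hence $\det(f,f^*)=|a|^2(1-|r|^2)$. On the cut, $\bar a=-\det(f^*,\psi^*)=-ra$.

\subsection{Proof of (d)}
Let $k$ be real and large. By \eqref{expB}, $\e^{sB}=\operatorname{diag}(1,\e^{2iXs})+\bigO(k^{-1})$ uniformly in $s$. Thus
\[
f_2=\int_{-\infty}^0\e^{-2iXx}\,\bar q\mu_1\,\dx x+\bigO(k^{-1}).
\]
The function $q$ is bounded and Lipschitz on $(-\infty,0]$. The functions $\mu$ and $\partial_x\mu_1=i(X-k-\beta)\mu_1+(\alpha+q)\mu_2$ are bounded there, uniformly in $k$. Integrate by parts on $[-|k|^{1/4},0]$ and use \eqref{hyp} on the rest. This gives $f_2=\bigO(|k|^{-3/4})$. The same argument applies to $\psi_1=-\int_0^\infty\e^{2ikx}u_0\nu_2\,\dx x$, since $\partial_x\nu_2=\bar u_0\nu_1$. Finally, $ra=f_1\bar\psi_1-f_2\bar\psi_2$ and $|a|\ge1$. \qed

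\section{Proof of Theorem \ref{thm_M}}\label{middlesec}
\noindent
Fix a sufficiently small $\eps\in(0,\eps_0)$, independent of $\xi$ and $t$. We cover $\Cp$ by $U_0=\{\im k>\eps/2\}$ and the following three parts of the strip $0\le\im k<\eps$:
\[
U_1\colon\ \re k<E_1+2\eps,\qquad U_2\colon\ E_1+\eps<\re k<k_0+2\eps,\qquad U_3\colon\ \re k>k_0+\eps .
\]
We write $z=k-k_0$. Unless $x$ and $t$ are said to be fixed, constants are independent of $k$, of $\xi\in I_{\mathcal M}$, and of large $t$. The symbol $\cE$ stands for any term that is $\bigO(t^{-2}\jk^{-2})$.

\subsection{Extension of the eigenfunctions}
Let $y(\kappa)$ denote either $\psi$ as a function of $\kappa=k$, or $F$ as a function of $\kappa=X$. Define
\begin{equation}\label{sharp}
y^\sharp(\kappa_1+i\kappa_2)=\sum_{j=0}^5(-1)^j\binom6{j+1}\,y(\kappa_1+ij\kappa_2)^* .
\end{equation}
The coefficients add up to $1$, so $y^\sharp=y^*$ for real $\kappa$. With $\db=\frac12(\partial_{\kappa_1}+i\partial_{\kappa_2})$ we find
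\begin{equation}\label{dsharp}
\db y^\sharp=3\sum_{j=0}^5(-1)^j\binom5j\,y'(\kappa_1+ij\kappa_2)^*=\bigO(\kappa_2^5),
\end{equation}
because the sum is a fifth difference and $y^{(6)}$ is bounded. On $U_1$ we have $\re X\le0$, and $\im X$ is uniformly small when $\eps$ is. So $F^\sharp$ is defined there. We extend $r$ to $\Pi$, and define $\rho$ on $U_1\setminus\{E_1\}$, by
\[
r=\det(f/a,\psi^\sharp),\qquad \rho=\frac{\det(F,\psi)\det(F^\sharp,\psi)}{\det(F,F^\sharp)} .
\]
From now on $\db$ refers to the variable $k$.

\begin{lemma}\label{lem_ext}
On $\Pi$, the function $r$ is bounded and continuous, and $|\db r|\le C(\im k)^5$. On $U_1\setminus\{E_1\}$, we have $|\rho|\le C|\Delta|^2$ and $|\db\rho|\le C(\im X)^2$.
\end{lemma}
\begin{proof}
The claims for $r$ follow from \eqref{dsharp} and Theorem \ref{thm_direct}(c).

Let $J=\det(F,F^\sharp)$. For real $X$, the function $J-\lambda$ vanishes by Theorem \ref{thm_direct}(b), and its $\bar X$-derivative vanishes by \eqref{dsharp}. Hence its gradient vanishes there, and $J-\lambda=\bigO((\im X)^2)$. Since $\im X\le C|\lambda|$ on $\Sigma$, we get $|J|\ge|\lambda|/2$ on $U_1$ if $\eps$ is small. This bounds $\rho$. The only nonanalytic ingredient of $\rho$ is $F^\sharp$, and $|\dx X/\dx k|\le C/|\lambda|$. Therefore $|\db\rho|\le C(\im X)^5|\lambda|^{-3}\le C(\im X)^2$.
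\end{proof}

\subsection{The $g$-function}
Let $g=2z\cX=2(k-k_0)^{3/2}(k-E_1)^{1/2}$. Then $g=\theta/t+g_\infty+\bigO(k^{-1})$ as $k\to\infty$. Let $\vartheta_1\le\vartheta_0\le\vartheta_2$ be the arguments of $k-E_1$, $k-k_0$, $k-E_2$. We take $\arg g=\frac32\vartheta_0+\frac12\vartheta_1$.

\begin{lemma}\label{lem_g}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item On $U_1$, $\arg g\ge5\pi/4$ and $\im g\le-c\jk\im X$.
\item On $U_2$, $\arg g\le7\pi/4$. On $U_3$, $\arg g\le\pi/2$.
\item Wherever $\arg g\le\pi/2$, we have $\im g\ge2|\cX|\im k$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $U_1$ we have $\vartheta_0\ge5\pi/6$ if $\eps$ is small. With $\tau=\pi-\vartheta_1$ this gives $\tau/2\le2\pi-\arg g\le3\pi/4$, so $-\im g\ge c|g|\tau$. Also $|g|\ge c\jk|X|$, and $\im X\le|X|\tau$ because $\arg X\ge\vartheta_1$. This proves (i). For (ii), note that $\vartheta_1\le\pi/4$ on $U_2$ and $\vartheta_0\le\pi/4$ on $U_3$. In case (iii), $\im g\ge|g|\sin\vartheta_0=2|\cX|\im k$.
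\end{proof}

\subsection{The function $\cD$}
By Theorem \ref{thm_direct}, $\varphi\in L^{3/2}$ and $\langle s\rangle\varphi(s)\in L^1$. Moreover, $(s-k_0)\varphi(s)$ is bounded and Lipschitz at any fixed distance from $E_1$ and $k_0$. Define
\[
\cD=\e^{\cX H},\qquad H(k)=\frac1{2\pi i}\int_{-\infty}^{k_0}\frac{\varphi(s)}{s-k}\,\dx s .
\]
For small $\eps$, the function $\log r$ extends continuously from $[E_1,E_2]$ to $U_2$.

\begin{lemma}\label{lem_D}
The function $\cD$ is continuous on $\Cp\setminus\{E_1\}$ and has the following properties.
\begin{enumerate}[\upshape(i)]
\item $|a\cD|=1$ on $(-\infty,E_1)$, $a\cD\in i\R$ on $(E_1,k_0)$, and $|\cD|=1$ on $(k_0,\infty)$.
\item On $U_2$, $\cD=r^{1/2}\e^{\cX h}$, where $h$ is bounded and continuous, $h$ is imaginary on $\R$, and $C_{k_0}=-\sqrt\ell\,h(k_0)$.
\item $|\cD|\asymp\min(1,|k-E_1|^{1/4})$ on $\Cp$, and $\cD\to\cD_\infty$ as $k\to i\infty$.
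\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the Plemelj formula, $H$ is continuous up to $\R\setminus\{E_1,k_0\}$. Its real part is $\varphi/2$ for $k<k_0$ and $0$ for $k>k_0$. On the three intervals we thus have $|\cD|^2=1-|r|^2$, $\cD/\overline{\cD}=r$, and $|\cD|=1$. Now apply Theorem \ref{thm_direct}(c).

(ii) Since $\frac1{2\pi i}\int_{E_1}^{k_0}\frac{\dx s}{\cX(s)(s-k)}=\frac1{2\cX(k)}$, the formula holds with
\[
h(k)=\frac1{2\pi i}\bigg(\int_{-\infty}^{E_1}\frac{\varphi(s)}{s-k}\,\dx s+\int_{E_1}^{k_0}\frac{\log r(s)-\log r(k)}{s-k}\,\frac{\dx s}{\cX(s)}\bigg).
\]
The difference quotient is bounded for $k\in U_2$, because $r$ is $\mathcal C^1$ away from $E_1$ and $E_2$. So $h$ is bounded, and it is continuous by dominated convergence. Both integrands are real for real $k$. The value $h(k_0)$ is read off from \eqref{Ck0}.

(iii) Near $k_0$ the bound follows from (ii). Away from $E_1$ and $k_0$, the bound and the limit follow from
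\[
zH(k)=\frac1{2\pi i}\int_{-\infty}^{k_0}\frac{(s-k_0)\varphi(s)}{s-k}\,\dx s-\frac1{2\pi i}\int_{-\infty}^{k_0}\varphi(s)\,\dx s,
\]
since the density is integrable, and is bounded and Lipschitz near $k$.

On the half-disk $|k-E_1|<\eps$ consider
\[
p=\cX^{-1}\log(\pm ia\cD)=H+\cX^{-1}\log(\pm ia).
\]
By (i), the sign and the branch can be chosen so that $\log(\pm ia\cD)$ is real for $k>E_1$. The choice does not depend on $\xi$, because $\im(\cX H)=\frac12\arg r$ there. Then $p$ is imaginary on both sides of $E_1$, and it extends by reflection to the punctured disk. H\"older's inequality gives $|H|\le C(\im k)^{-2/3}$, and $\log a$ grows logarithmically. Hence $|p|\le C|\im k|^{-2/3}$, and the integral of $|p|$ over $|k-E_1|=s$ is $\bigO(s^{1/3})$. So the singularity is removable, and Cauchy's formula bounds $p$ for $|k-E_1|\le\eps/2$. There $|\cD|\asymp|a|^{-1}\asymp|k-E_1|^{1/4}$.
\end{proof}

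\subsection{Airy model}
We use two classical facts \cite[\S9.2, \S9.7]{DLMF}. First,
\begin{equation}\label{Ai1}
\Ai(-\zeta)=\e^{i\pi/3}\Ai(\e^{i\pi/3}\zeta)+\e^{-i\pi/3}\Ai(\e^{-i\pi/3}\zeta).
\end{equation}
Second, as $\eta\to\infty$ with $|\arg\eta|\le5\pi/6$, and with $s=\frac23\eta^{3/2}$,
\begin{equation}\label{Ai2}
\begin{aligned}
2\sqrt\pi\Ai(\eta)&=\eta^{-1/4}\e^{-s}\big(1-\tfrac5{72s}+\bigO(s^{-2})\big),\\
2\sqrt\pi\Ai'(\eta)&=-\eta^{1/4}\e^{-s}\big(1+\tfrac7{72s}+\bigO(s^{-2})\big).
\end{aligned}
\end{equation}
Let $y_-(\zeta)=2\sqrt\pi\,\e^{i\pi/12}\Ai(\e^{i\pi/3}\zeta)$ and $y_+(\zeta)=2\sqrt\pi\,\e^{5i\pi/12}\Ai(\e^{-i\pi/3}\zeta)$, and put
\[
Y=V^{-1}\begin{pmatrix}y_-&y_+\\y_-'&y_+'\end{pmatrix},\qquad V=\begin{pmatrix}1&i\\-i&-1\end{pmatrix}=2V^{-1}.
\]
For real $\zeta$ we have $y_+=i\overline{y_-}$, and so $Y$ is $*$-real. For $w=\frac23\zeta^{3/2}$ with $0\le\arg w\le7\pi/4$, define
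\[
\cB(w)=\zeta^{-\sigma_2/4}\,Y(\zeta)\,\e^{iw\sigma_3},\qquad \cA(w)=\cB(w)\begin{pmatrix}1&0\\-\e^{2iw}&1\end{pmatrix}.
\]

\begin{lemma}\label{lem_Ai}
The matrices $\cA$ and $\cB$ have determinant $1$ and are $\bigO(|w|^{-1/6})$ for $|w|\le1$. For $|w|\ge1$, the expansion
\[
I+\frac Aw+\bigO(w^{-2}),\qquad A\coloneqq\frac{6\sigma_1-i\sigma_3}{72},
\]
holds for $\cB$ if $\arg w\le\pi/2$, and for $\cA$ if $\arg w\ge\pi/2$.
\end{lemma}
\begin{proof}
We have $V\sigma_2=-\sigma_3V$. So for $\arg w\le\pi/2$, \eqref{Ai2} yields
\[
V\cB=\zeta^{\sigma_3/4}\begin{pmatrix}y_-&y_+\\y_-'&y_+'\end{pmatrix}\e^{iw\sigma_3}
=V+\frac1{72w}\begin{pmatrix}5i&5\\-7&-7i\end{pmatrix}+\bigO(w^{-2}).
\]
This is the stated expansion. The matrix $\cA$ arises from $\cB$ when $y_-$ is replaced by $y_--y_+$, which equals $2\sqrt\pi\,\e^{-i\pi/4}\Ai(\e^{-i\pi}\zeta)$ by \eqref{Ai1}. For $\arg w\ge\pi/2$, \eqref{Ai2} then gives the same right-hand side for $V\cA$. The Wronskian is constant, so the determinants equal $1$. The bound for $|w|\le1$ holds because $Y$ is entire.
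\end{proof}

\subsection{Local parametrices}
Put
\[
N=\Big(\frac{k-k_0}{k-E_1}\Big)^{\sigma_2/4},\qquad G=\big(\e^{itg}/\cD\big)^{\sigma_3},\qquad S=\e^{\cX h\sigma_3}.
\]
From now on $\cA$ and $\cB$ are evaluated at $w=tg$. On $U_j\setminus\{E_1,k_0\}$ we define $P_j=K_jN^{-1}$, where
\[
K_0=I,\quad K_1=G^{-1}\begin{pmatrix}1&\rho\\0&1\end{pmatrix}G,\quad
K_2=S\cA^{-1}S^{-1},\quad K_3=G^{-1}\begin{pmatrix}1&0\\r&1\end{pmatrix}G .
\]
The off-diagonal entries of $K_1$ and $K_3$ are $\rho\cD^2\e^{-2itg}$ and $r\cD^{-2}\e^{2itg}$. They are bounded on $U_1$ and $U_3$, by Lemmas \ref{lem_ext}--\ref{lem_D}. On $U_2$, Lemma \ref{lem_D}(ii) gives
\begin{equation}\label{K23}
GS=r^{-\sigma_3/2}\e^{iw\sigma_3},\qquad\text{and hence}\qquad K_2=K_3S\cB^{-1}S^{-1}.
\end{equation}
Finally, let
\[
Q=g^{-1}NSA\,S^{-1}N^{-1}\quad\text{on }U_2\setminus\{k_0\},
\]
and write $Q_2=Q$ and $Q_0=Q_1=Q_3=0$.

The first proposition says that each parametrix has the exact jump.

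\begin{proposition}\label{prop_real}
The matrix $\Phi GP_j$ is $*$-real on $U_j\cap\R\setminus\{E_1,k_0\}$ for $j=1,2,3$.
\end{proposition}
\begin{proof}
Call a matrix $Z=(y,\tilde y)$ \emph{twisted} if $y^*=-y$ and $\tilde y^*=\tilde y$, that is, if $\sigma_1\bar Z=-Z\sigma_3$. This property survives right multiplication by real diagonal matrices. If $Z_1$ and $Z_2$ are twisted, then $Z_1Z_2^{-1}$ is $*$-real. If $\arg p=\pi/4$, then $\bar p=-ip$, and $p^{\sigma_2}$ is twisted. In particular, $N$ is twisted on $(E_1,k_0)$, while it is $*$-real on $\R\setminus[E_1,k_0]$.

\emph{The case $j=3$.} By \eqref{Phi}, $\Phi GP_3=(\psi^*,\psi)GN^{-1}$. Each factor is $*$-real for $k>k_0$.

\emph{The case $j=2$.} By \eqref{Phi} and \eqref{K23},
\[
\Phi GP_2=(\psi^*,\psi)\,r^{-\sigma_3/2}\,Y(\zeta)^{-1}\cdot\zeta^{\sigma_2/4}(NS)^{-1}.
\]
Here $|r|=1$ and $\zeta$ is real, so the first three factors are $*$-real. For $k>k_0$ we have $\zeta>0$ and $\cX h\in i\R$, so $\zeta^{\sigma_2/4}$ and $NS$ are $*$-real. For $k<k_0$ we have $\arg\zeta=\pi$ and $\cX h\in\R$, so both are twisted.

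\emph{The case $j=1$.} Let $\check f=F^\sharp/\det(f,F^\sharp)$. Then $\psi+\rho f/a=a\check f$, because the two sides have the same determinants with $f$ and with $F^\sharp$. Therefore
\[
\Phi GP_1=ZN^{-1},\qquad Z=(f,\check f)\Big(\frac{\e^{itg}}{a\cD}\Big)^{\sigma_3}.
\]
For $k<E_1$ we have $\check f=f^*$ and $|\e^{itg}/(a\cD)|=1$, so $Z$ is $*$-real.

For $k>E_1$, all the nodes in \eqref{sharp} lie on the imaginary side of $\Sigma$. On that side $F^*=F$, because $f^*=f$ and $\arg\Delta=\pi/4$. Hence $(F^\sharp)^*=F^\sharp$. It follows that $\det(f,F^\sharp)$ is imaginary and $\check f^*=-\check f$. Since $\e^{itg}/(a\cD)$ is imaginary by Lemma \ref{lem_D}(i), $Z$ is twisted.
\end{proof}

\begin{proposition}\label{prop_est}
The function $\db Q$ is bounded, and for all $j$ and $l$,
\begin{alignat}{2}
P_j^{-1}\db P_j&=-t^{-1}\db Q_j+\cE&\qquad&\text{on }U_j\cap\C_+,\label{dP}\\
P_l^{-1}P_j&=I-t^{-1}(Q_j-Q_l)+\cE&&\text{on }U_j\cap U_l.\label{match}
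\end{alignat}
\end{proposition}
\begin{proof}
For $j=0$, \eqref{dP} is trivial. On $U_1$, $|N|^2|\cD|^2$ is bounded. On $U_3$, $N$ and $\cD^{-1}$ are bounded, and $|\cX|\ge c\jk$. Lemmas \ref{lem_ext} and \ref{lem_g} thus give
\[
|P_1^{-1}\db P_1|\le C(\im X)^2\e^{-ct\jk\im X}=\cE,\qquad
|P_3^{-1}\db P_3|\le C(\im k)^5\e^{-ct\jk\im k}=\cE .
\]
On $U_2$ only $S$ fails to be analytic, so
\begin{align*}
P_2^{-1}\db P_2&=\db(\cX h)\,NS\,\big(\cA\sigma_3\cA^{-1}-\sigma_3\big)\,(NS)^{-1},\\
-t^{-1}\db Q&=\db(\cX h)\,NS\,w^{-1}[A,\sigma_3]\,(NS)^{-1}.
\end{align*}
Here $\db(\cX h)=-\db r/(2r)=\bigO((\im k)^5)$ and $|NS|^2\le C(\im k)^{-1/2}$. Let $d=t(\im k)^{3/2}$. Then $|w|\ge cd$, which shows that $\db Q$ is bounded. By Lemma \ref{lem_g}(iii), $|\e^{2iw}|\le\e^{-cd}$ when $\arg w\le\pi/2$. Lemma \ref{lem_Ai} therefore gives
\[
\cA\sigma_3\cA^{-1}-\sigma_3-w^{-1}[A,\sigma_3]=\bigO(d^{-2}).
\]
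This includes the range $|w|\le1$, where each term is $\bigO(|w|^{-2})$. So the error in \eqref{dP} is $\bigO(t^{-2}(\im k)^{3/2})$.

We turn to \eqref{match}. The overlaps of distinct sets stay away from $E_1$ and $k_0$, so $N$ and the $Q_j$ are bounded on them. It is thus enough to treat each pair in one order. On $U_1\cap(U_0\cup U_2)$ we have $\im X\ge c$, because $k$ is a Lipschitz function of $X$ and stays away from $(-\infty,E_1]$. Hence $K_1=I+\cE$ there. Similarly, $K_3=I+\cE$ on $U_3\cap U_0$. On $U_2\cap(U_0\cup U_1)$, Lemmas \ref{lem_g} and \ref{lem_Ai} give $\cA=I+A/w+\cE$, so that $NK_2N^{-1}=I-Q/t+\cE$. On $U_2\cap U_3$ they give $\cB=I+A/w+\cE$, so that $P_3^{-1}P_2=I-Q/t+\cE$ by \eqref{K23}. The sets $U_1$ and $U_3$ are disjoint.
\end{proof}

\subsection{Global parametrix}
Let $\chi_0,\dots,\chi_3$ be a smooth partition of unity on $\Cp$ subordinate to $U_0,\dots,U_3$, with uniformly bounded gradients. Define
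\[
P=\sum_j\chi_jP_j .
\]
By Proposition \ref{prop_real}, $\Phi GP$ is $*$-real on $\R\setminus\{E_1,k_0\}$. By \eqref{match}, $P=P_l(I+\bigO(t^{-1}))$ on $U_l$, so $P$ is invertible for large $t$. Since $\sum_j\db\chi_j=0$, Proposition \ref{prop_est} gives, on $U_l\cap\C_+$,
\[
P_l^{-1}\db P=\sum_jP_l^{-1}P_j\big(\db\chi_j+\chi_jP_j^{-1}\db P_j\big)=-\frac1t\sum_j\db(\chi_jQ_j)+\cE .
\]
The function $\db(\chi_2Q)$ has bounded support, and it is bounded because $\chi_2=1$ near $k_0$. We conclude that
\begin{equation}\label{W}
W\coloneqq P^{-1}\db P=-t^{-1}\db(\chi_2Q)+\cE\quad\text{in }\C_+,\qquad W=0\quad\text{for }\im k\ge\eps .
\end{equation}
Extend $W$ to the lower half-plane by $W(\bar k)=W(k)^*$. Then $\|W\|_{L^1}+\|W\|_{L^\infty}=\bigO(t^{-1})$.

\subsection{Long-time asymptotics}\label{finalsec}

\subsubsection{Solution of the RH problem}
Consider the equation
\begin{equation}\label{R}
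R(k)=I+\frac1\pi\int_\C\frac{R(s)W(s)}{k-s}\,\dx^2s
\end{equation}
for a bounded continuous matrix function $R$, where $\dx^2s$ is area measure. The integral operator has norm $\bigO(t^{-1})$. For large $t$ there is thus a unique solution, and $R=I+\bigO(t^{-1})$. Uniqueness implies $R(\bar k)=R(k)^*$, so $R$ is $*$-real on $\R$. Moreover, $\db R=RW$ in the sense of distributions, so $RP^{-1}$ is analytic in $\C_+$ by Weyl's lemma.

Fix $x$ and $t$, and let $\gamma=\cD_\infty\e^{-itg_\infty}$, so that $|\gamma|=1$. Define
\begin{equation}\label{m}
m=\gamma^{-\sigma_3}RP^{-1}G^{-1}\e^{i\theta\sigma_3}\quad\text{in }\C_+,\qquad m(\bar k)=m(k)^* .
\end{equation}
For large $k$, the factors $P^{-1}$ and $G^{-1}\e^{i\theta\sigma_3}$ are bounded. As $k\to i\infty$ they tend to $I$ and $\gamma^{\sigma_3}$, while $R\to I$. So $m$ is analytic off $\R$ and behaves correctly at infinity.

To study $m$ near $\R$, let
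\[
T=m\,\e^{-i\theta\sigma_3}\Phi^{-1}=\gamma^{-\sigma_3}R\,(\Phi GP)^{-1}.
\]
This matrix is analytic in the interior of $\Pi$, continuous up to $\R\setminus\{E_1,k_0\}$, and $*$-real there. At $E_1$, both $G^{-1}$ and $P^{-1}$ are $\bigO(|k-E_1|^{-1/4})$. At $k_0$, $G^{-1}$ is bounded and $P^{-1}=\bigO(|z|^{-1/2})$. By Schwarz reflection, $T$ continues analytically across $\R$, and the two singularities are removable.

Hence $m=T\Phi\e^{i\theta\sigma_3}$ is continuous up to $\R$, and $m_-=T\Phi^*\e^{i\theta\sigma_3}$. By \eqref{Phi},
\[
(\Phi^*)^{-1}\Phi=\begin{pmatrix}1&\bar r\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-r&1\end{pmatrix}=\begin{pmatrix}1-|r|^2&\bar r\\-r&1\end{pmatrix}.
\]
This gives \eqref{RH}. So $m$ is the solution of the RH problem.

\subsubsection{Asymptotics of $u$}
For $\im k\ge\eps$ we have $P^{-1}=N$, and $kN_{12}\to i\ell/4$ as $k\to\infty$. Since $W$ is integrable and supported in a horizontal strip, dominated convergence applies to $k(R-I)$ in \eqref{R} as $k\to i\infty$. Thus \eqref{m} shows that the limit defining $u$ exists and equals
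\begin{equation}\label{uW}
2i\gamma^{-2}\Big(\frac{i\ell}4+\frac1\pi\int_\C(RW)_{12}\,\dx^2k\Big)
=2i\gamma^{-2}\Big(\frac{i\ell}4-\frac1{\pi t}\int_\C\db(\chi_2Q_{12})\,\dx^2k\Big)+\bigO(t^{-2}).
\end{equation}
Here we used \eqref{W} and $R=I+\bigO(t^{-1})$, and we set $\chi_2(\bar k)=\chi_2(k)$ and $Q(\bar k)=Q(k)^*$.

Continue $\cX$, $g$, and $N$ analytically to $\C\setminus[E_1,k_0]$, and put $h(\bar k)=-\overline{h(k)}$. Then $h$ is continuous across $\R$, by Lemma \ref{lem_D}(ii). Since $A^*=A$, the formula defining $Q$ holds in both half-planes. The matrix $N$ commutes with $\sigma_2$, and $N\sigma_jN^{-1}=N^2\sigma_j$ for $j=1,3$. Furthermore,
\[
N^2=\frac{(2z+\ell)I-\ell\sigma_2}{2\cX},\qquad S\sigma_1S^{-1}=\cosh(2\cX h)\,\sigma_1+i\sinh(2\cX h)\,\sigma_2 .
\]
With $\cX^2=z(z+\ell)$ we obtain
\[
288\,Q_{12}=\frac{6(2z+\ell)\cosh(2\cX h)-\ell}{z^2(z+\ell)}+\frac{12\sinh(2\cX h)}{z\cX}.
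\]
This expression is even in $\cX$, so it is continuous across $\R\setminus\{k_0\}$. For fixed $\xi$, the continuity of $h$ at $k_0$ gives
\[
288\,Q_{12}=\frac5{z^2}+\frac{c_1}z+o(z^{-1}),\qquad c_1=\frac7\ell+12\ell\,h(k_0)^2+24h(k_0).
\]
Stokes' theorem, applied outside a shrinking disk about $k_0$, now yields
\[
\int_\C\db(\chi_2Q_{12})\,\dx^2k=-\frac{\pi c_1}{288}.
\]
Therefore \eqref{uW} becomes
\[
u=-\gamma^{-2}\Big(\frac\ell2+\frac{c_1}{144\,it}\Big)+\bigO(t^{-2}).
\]
Since $\ell/2=(4(\alpha+\beta)-\xi)/6$ and $h(k_0)=-C_{k_0}/\sqrt\ell$, this is \eqref{main}. \qed

\end{document}
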